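\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\EGL}{E^{\mathrm{GL}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddp}{\,\frac{\mathrm{d}p}{(2\pi)^3}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Ginzburg--Landau limit of the BCS functional with boundary conditions at infinity}
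\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the BCS free energy of an infinitely extended system in weak, slowly varying, square-integrable electric and magnetic potentials, relative to a superfluid reference state. We prove that close to the critical temperature its infimum is given by that of a Ginzburg--Landau functional on the whole space. Without a magnetic field this was conjectured by Deuchert. The relative error is of second order in the ratio of the microscopic to the macroscopic length scale, and we show that this order is optimal.
\end{abstract}

\section{Introduction, set-up and main results}

\subsection{Introduction}

Superconductivity has a macroscopic description due to Ginzburg and Landau (GL) \cite{GL} and a microscopic one due to Bardeen, Cooper and Schrieffer (BCS) \cite{BCS}. Gor'kov \cite{G} argued that the former emerges from the latter near the critical temperature. Frank, Hainzl, Seiringer and Solovej \cite{FHSS} proved this for periodic samples. If $h$ is the ratio of the microscopic to the macroscopic scale, their relative error in the energy lies between $-Ch^{1/5}$ and $Ch$ in three dimensions. Deuchert, Hainzl and Maier \cite{DHM1,DHM2} allowed for a non-zero magnetic flux through the unit cell, with an error between $-Ch^{1/6}$ and $Ch$ for general fields. Recently, Frank, Hainzl and Ou Yang \cite{FHO} treated critical points of periodic systems without external fields.

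A localized perturbation of an infinite sample is not covered by these works. For this situation Deuchert \cite{D} introduced a BCS functional with boundary conditions at infinity. He bounded it from below by $-Ch$ plus terms of GL type, with unspecified constants, and conjectured that the main theorem of \cite{FHSS} has an analogue for it \cite[Remark~4]{D}. The main obstacle he identified is that the energy controls the $L^2$-norm of $|\psi|^2-1$, where $\psi$ is the order parameter, but not that of $\psi$ or $\psi-1$.

In this work we prove the conjecture. We also include a magnetic field, weaken the assumptions on the potentials, and obtain the optimal relative error $O(h^2)$. The proof does not use the a-priori bounds of \cite{D}; they are among its consequences.

\subsection{Set-up}

We write $p=-i\nabla$ and $\hat g(p)=\int g(x)e^{-ip\cdot x}\dd x$. Operators are identified with their kernels, and a function of $x-y$ with the corresponding convolution operator. Thus $\|\cdot\|_2$ is both the $L^2$-norm and the Hilbert--Schmidt norm. On kernels, the interaction potential $V$ acts by multiplication with $V(x-y)$.

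\subsubsection{BCS states and the translation-invariant problem}

A BCS state is an operator on $L^2(\R^3)\oplus L^2(\R^3)$ of the form
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},\qquad 0\le\Gamma\le1 ,
\]
where the bar denotes complex conjugation of kernels. In particular, $\alpha(x,y)=\alpha(y,x)$. For $\mu\in\R$ and $T=\beta^{-1}>0$ let
\[
k=k(p)=p^2-\mu,\quad f(s)=\frac1{1+e^{s/T}},\quad K_T(s)=\frac{s}{\tanh(s/2T)},\quad \chi_T(s)=\frac1{K_T(s)} .
\]
The critical temperature $T_c$ is the infimum of all $T$ with $K_T(k)+V\ge0$. For $T<T_c$ the translation-invariant BCS functional has a minimizer whose pair wave function $\alpha_0\in H^1(\R^3)$ is even, non-zero, and solves the gap equation
\begin{equation}\label{gap}
\alpha_0=-\tfrac12\chi_T(E)\Delta_0,\qquad \Delta_0=2V\alpha_0,\qquad E=\big(k^2+|\hat\Delta_0(p)|^2\big)^{1/2},
\end{equation}
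see \cite{HHSS} and \cite[Section~1.2.1]{FHSS}. We use nothing else about it. From now on
\[
T=T_c(1-Dh^2),\qquad D>0,\quad 0<h\ll1 .
\]
The phase of $\alpha_0$ is chosen such that $\alpha_0$ is real, see Lemma~\ref{lem:a0}.

\subsubsection{The BCS functional with boundary conditions at infinity}

Given external potentials $A$ and $W$, the reference state is
\[
\Gamma_0^w=\begin{pmatrix}\gamma_0^w&\alpha_0^w\\ \overline{\alpha_0^w}&1-\overline{\gamma_0^w}\end{pmatrix}=f\begin{pmatrix}\fh&\Delta_0\\ \Delta_0&-\overline\fh\end{pmatrix},\qquad \fh=(p+hA(hx))^2-\mu+h^2W(hx).
\]
For $A=W=0$, Eq.~\eqref{gap} says that $\alpha_0^w=\alpha_0$. The free energy of $\Gamma$ relative to $\Gamma_0^w$ is
\begin{equation}\label{F}
\F(\Gamma)=\frac T2\cH(\Gamma,\Gamma_0^w)+\int_{\R^6}V|\alpha-\alpha_0^w|^2+2\re\big\langle V(\alpha_0^w-\alpha_0),\alpha-\alpha_0^w\big\rangle .
\end{equation}
For $A=0$ this is the functional of \cite{D}, written in microscopic coordinates. The relative entropy of two matrices is
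\[
\cH(\Gamma,\Gamma')=\Tr\big[\Gamma(\ln\Gamma-\ln\Gamma')+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma'))\big].
\]
For operators it is the limit of $\cH(P_n\Gamma P_n,P_n\Gamma'P_n)$ along any sequence of finite-rank projections $P_n\uparrow1$. This limit exists in $[0,\infty]$ and is jointly lower semicontinuous in the weak operator topology \cite[Theorem~2]{LS}. It agrees with the trace formula used in \cite{D}, see \cite{DHS}. For self-adjoint $H$ one has
\begin{equation}\label{ent}
T\,\cH(\Gamma,f(H))\ge\Tr\big[(\Gamma-f(H))K_T(H)(\Gamma-f(H))\big].
\end{equation}
This is contained in \cite[Lemma~1]{D} and goes back to \cite{HLS,FHSS}.

A BCS state is \emph{admissible} if $\cH(\Gamma,\Gamma_0^w)<\infty$. By Eq.~\eqref{ent} the entries of $\Gamma-\Gamma_0^w$ then lie in $H^1(\R^6)$. So does $\alpha_0^w-\alpha_0$, by Proposition~\ref{prop} below, and hence $\F(\Gamma)$ is finite. The infimum of $\F$ is always taken over admissible states.

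\subsection{Main results}

\begin{assumption}\label{as1}
The potentials are real-valued. The function $V$ is even with $(1+|x|)^4V\in L^2(\R^3)$. Moreover, $W\in L^2(\R^3)\cap L^\infty(\R^3)$ and $A\in H^1(\R^3;\R^3)\cap W^{1,\infty}(\R^3;\R^3)$.
\end{assumption}

\begin{assumption}\label{as2}
We have $T_c>0$, and the lowest eigenvalue $0$ of $K_{T_c}(k)+V$ on $L^2(\R^3)$ is simple, with an even eigenfunction $\alpha_*$, chosen real and normalized.
\end{assumption}

Assumptions~\ref{as1} are weaker than those in \cite{D}. Assumptions~\ref{as2} are the non-degeneracy condition used there.

The GL coefficients are those of \cite{FHSS}. Let
\[
g_1(z)=-\frac{\mathrm d}{\mathrm dz}\frac{\tanh(z/2)}z,\qquad g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)},\qquad \beta_c=T_c^{-1},
\]
and let $t=-2\lambda_*\widehat{V\alpha_*}$, where $\lambda_*>0$ is fixed by
\begin{equation}\label{norm}
\int t^4\,\frac{g_1(\beta_ck)}k\dd p=\frac D{\beta_c}\int\frac{t^2}{\cosh^2(\beta_ck/2)}\dd p .
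\end{equation}
We put
\begin{gather*}
(B_1)_{ij}=\frac{\beta_c^2}{16}\int t^2\big(\delta_{ij}g_1(\beta_ck)+2\beta_cp_ip_jg_2(\beta_ck)\big)\ddp,\\
B_2=\frac{\beta_c^2}4\int t^2g_1(\beta_ck)\ddp,\qquad B_3=\frac{\beta_c^2}{16}\int t^4\,\frac{g_1(\beta_ck)}k\ddp .
\end{gather*}
The matrix $B_1$ is positive definite and $B_3>0$ \cite[Section~1.4]{FHSS}. With $\pi_A=p+2A$, the GL functional on $1+H^1(\R^3)$ is
\[
\E(\psi)=\int_{\R^3}\Big[\overline{\pi_A\psi}\cdot B_1\pi_A\psi-4A\cdot B_1A+B_2W(|\psi|^2-1)+B_3(|\psi|^2-1)^2\Big].
\]
It is normalized such that $\E(1)=0$. Since $W$ and $|A|^2$ are in $L^2$ and $A\in L^2$, Schwarz's inequality gives
\begin{equation}\label{GLcoer}
\E(\psi)\ge c\big(\|\nabla\psi\|_2^2+\||\psi|^2-1\|_2^2\big)-C .
\end{equation}
Hence $\EGL=\inf\E$ lies in $(-\infty,0]$.

To pass between kernels and macroscopic functions we use the linear maps
\[
\sigma[u](x,y)=\alpha_0(x-y)\frac{u(hx)+u(hy)}2,\qquad (\cP\Lambda)(hy)=\frac{\int\alpha_0(x-y)\Lambda(x,y)\dd x}{\|\alpha_0\|_2^2}.
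\]
As in \cite{D}, an admissible state is decomposed as
\[
\alpha=\sigma[\psi]+\xi,\qquad \psi=1+\cP(\alpha-\alpha_0)\in1+H^1(\R^3).
\]

\begin{theorem}\label{thm1}
Let Assumptions~\ref{as1} and \ref{as2} hold and let $D>0$. As $h\to0$,
\begin{equation}\label{main1}
\inf\F=h\big(\EGL+O(h^2)\big).
\end{equation}
Moreover, for every $\kappa\ge0$ there are $C_1,C_2>0$ such that, for $h$ small enough, all admissible states with $\F(\Gamma)\le\kappa h$ satisfy
\begin{equation}\label{main2}
\F(\Gamma)\ge h\EGL+C_1\Big(h\big(\E(\psi)-\EGL\big)+\|\xi\|_{H^1(\R^6)}^2\Big)-C_2h^3
\end{equation}
and $\|\gamma-\gamma_0^w\|_{H^1(\R^6)}^2\le C_2h$. Finally, given $\delta>0$, for $h$ small enough depending on $\kappa$ and $\delta$, every such state admits $u\in1+H^2(\R^3)$ with
\begin{equation}\label{main3}
\|u-\psi\|_2\le\delta,\qquad h\E(u)\le\F(\Gamma)+C_{\kappa,\delta}h^3 .
\end{equation}
\end{theorem}

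Without a magnetic field the order parameter converges, with a rate.

\begin{corollary}\label{cor}
If in addition $A=0$, then $\E$ has a unique minimizer $\psi_*$, which is positive. For $h$ small enough and $0\le\epsilon\le1$, every admissible state with $\F(\Gamma)\le\inf\F+\epsilon h$ satisfies
\[
\|\nabla(\psi-\psi_*)\|_2^2+\||\psi|^2-\psi_*^2\|_2^2+h^{-1}\|\xi\|_{H^1(\R^6)}^2\le C(\epsilon+h^2).
\]
\end{corollary}

The order of the error in Eq.~\eqref{main1} cannot be improved, even for $A=0$.

\begin{theorem}\label{thm2}
There are $\mu\in\R$ and a Gaussian $V$ satisfying Assumptions~\ref{as2} such that, for $A=0$, all $D>0$ and all non-zero real $W\in H^1(\R^3)\cap L^\infty(\R^3)$,
\[
\limsup_{h\to0}\,h^{-3}\big(\inf\F-h\EGL\big)<0 .
\]
\end{theorem}

\begin{remark}
By Eq.~\eqref{GLcoer}, the case $\kappa=0$, $A=0$ of Theorem~\ref{thm1} contains \cite[Theorem~1]{D}. For states within $O(h^3)$ of the infimum, the bound on $\|\xi\|_{H^1}$ improves from $h^{1/2}$ to $h^{3/2}$. The functional proposed in \cite[Remark~4]{D} differs from $\E$ by the constant $B_2\int W$.
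\end{remark}

\begin{remark}
The decay condition $W\in L^2$ is the natural one. If $B_2\ne0$ and $W=(1+|x|)^{-3/2}$, then cut-off versions of $1-\epsilon B_2W$ with small $\epsilon$ show that $\EGL=-\infty$.
\end{remark}

\begin{remark}
We do not prove that the infimum of $\F$ is attained. Our statements apply to all approximate minimizers.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}

The proof has three steps. In the first we expand the energy of Gibbs states associated with a function $u\in1+H^2$, with errors that do not involve $\|u-1\|_2$. In the second we use such a state as a new reference state. We show that $\F$ lies above its tangent there, up to the term $-Ch\|\phi\|_2^2$, where $\phi$ is essentially $\psi-u$. In the third we choose $u$ as a proximal point of $\psi$ for the GL functional, in the sense of Moreau \cite{M}. Then $u$ is regular and the tangent term compensates the loss.

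We write $\lesssim$ for inequalities up to constants depending only on $\mu,V,A,W,D$. The properties of $\alpha_0$ collected in Lemma~\ref{lem:a0} are used throughout. As there, we write $\alpha_0=\lambda a$ with $\|a\|_2=1$, so that $\lambda$ is of order $h$.

\subsection{Step 1: Expansion for Gibbs states}

Following \cite{FHSS}, we define for $u\in1+H^2(\R^3)$
\[
\Delta[u]=2V\sigma[u],\qquad H[u]=\begin{pmatrix}\fh&\Delta[u]\\ \overline{\Delta[u]}&-\overline\fh\end{pmatrix},\qquad \Gamma[u]=f(H[u]).
\]
The antiunitary map $\mathcal J(v_1,v_2)=(\overline{v_2},-\overline{v_1})$ anticommutes with $H[u]$, so $\Gamma[u]$ is a BCS state. We call its entries $\gamma[u]$ and $\alpha[u]$. Note that $\Gamma[1]=\Gamma_0^w$. We set
\[
R[u]=\alpha[u]-\sigma[u],\qquad \G(u)=2\re\int_0^1\big\langle V\sigma[u-1],R[1+s(u-1)]\big\rangle\dd s .
\]
The size of $u$ is measured by
\[
M=\|u\|_\infty\ge1,\qquad \N=M+\|\rho\|_2+\|\nabla u\|_2+M^{-1}\|\nabla^2u\|_2,\qquad\text{where }\rho=|u|^2-1 .
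\]
By $\E'(u)\phi$ we denote the derivative of $\E(u+s\phi)$ at $s=0$.

\begin{proposition}\label{prop}
For $h$ small enough, $u\in1+H^2(\R^3)$ with $M<h^{-1/2}$, and $\phi\in H^1(\R^3)$,
\begin{align}
\|R[u]\|_{H^1}&\lesssim h^{3/2}M\N,\label{p1}\\
\|\gamma[u]-\gamma[1]\|_{H^1}&\lesssim h^{1/2}\N,\label{p2}\\
|\G(u)-h\E(u)|&\lesssim h^3M^2\N^2,\label{p3}\\
\big|2\re\langle V\sigma[\phi],R[u]\rangle-h\E'(u)\phi\big|&\lesssim h^2M^2\N\|\phi\|_{H^1}.\label{p4}
\end{align}
\end{proposition}

\begin{proof}
As in \cite{FHL,DHM1}, we work in position space with the strongly convergent Matsubara series
\begin{equation}\label{mats}
f(H)=\tfrac12+T\sum_\omega(i\omega-H)^{-1},\qquad \omega\in\pi T(2\mathbb Z+1),
\end{equation}
summed symmetrically. With the resolvent identity it gives
\begin{equation}\label{lip}
\|f(H+Y)-f(H)\|_2\le\|Y\|_2/(4T).
\end{equation}
By Eq.~\eqref{lip} and density, we may assume $u-1,\phi\in C_c^\infty(\R^3)$.

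\medskip\noindent\emph{Words.}
Let $G_+=(i\omega-\fh)^{-1}$, $G_-=(i\omega+\overline\fh)^{-1}$, $g_\pm=(i\omega\mp k)^{-1}$ and $U=W+|A|^2-i\dv A$. Writing $\Delta=\Delta[u]$, we have
\begin{equation}\label{alpham}
\alpha[u]=\sum_{m\ge1}\alpha_m[u],\qquad \alpha_m[u]=T\sum_\omega(G_+\Delta G_-\overline\Delta)^{m-1}G_+\Delta G_- .
\end{equation}
Into this we insert $\Delta=\frac12(u(hx)\Delta_0+\Delta_0u(hx))$ and
\begin{align*}
G_+&=g_+\sum_{j\ge0}\big[(2hA(hx)\cdot p+h^2U(hx))g_+\big]^j,\\
G_-&=g_-\sum_{j\ge0}\big[(2hA(hx)\cdot p-h^2\overline U(hx))g_-\big]^j .
\end{align*}
The resulting terms are called \emph{words}. A word is an alternating product of convolution operators and multiplication operators $\varphi_1(hx),\dots,\varphi_\ell(hx)$, summed over $\omega$. Each $\varphi_i$ is $u$, $\overline u$, or one of the \emph{fields} $A_j,U,\overline U$. The fields lie in $L^2\cap L^\infty$. We give weight one to $u,\overline u,A_j$ and weight two to $U,\overline U$. There are at most $C^w$ words of total weight $w$.

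With $r=x-y$, the kernel of a word is
\begin{equation}\label{word}
\int\fm(r,z)\prod_{i=1}^\ell\varphi_i(hy+hz_i)\dd z,\qquad z=(z_1,\dots,z_\ell),
\end{equation}
where $\fm$ does not depend on $u,A,W$. With $|z|=\max_i|z_i|$ we claim that
\begin{equation}\label{mbound}
\Big\|\int(1+|r|+|z|)^4\big(|\fm|+|\nabla_r\fm|\big)\dd z\Big\|_{L^2(\mathrm dr)}\le(Ch)^w .
\end{equation}
Indeed, $g_\pm$ has the kernel $\mp e^{-\varkappa|x|}/(4\pi|x|)$ with $\varkappa^2=-\mu\mp i\omega$. Both $\re\varkappa$ and $|\varkappa|$ are of order $|\omega|^{1/2}$, and therefore
\[
\|(1+|x|)^4g_\pm\|_1\lesssim|\omega|^{-1},\qquad \|(1+|x|)^4\nabla g_\pm\|_1\lesssim|\omega|^{-1/2}.
\]
We distribute the weight $(1+|r|+|z|)^4$ over the convolution kernels and apply Young's inequality, with one $\Delta_0$ in $L^2$ and all other kernels in $L^1$. Each $\Delta_0$ contributes $Ch$. The first $g_+$ is differentiated only by $\nabla_r$, and the first $g_-$ is not differentiated. This gives the summable factor $|\omega|^{-3/2}$ and proves Eq.~\eqref{mbound}. Since $g_\pm$ and $\Delta_0$ are even, we also have
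\begin{equation}\label{parity}
\fm(-r,-z)=(-1)^{n_A}\fm(r,z),
\end{equation}
where $n_A$ is the number of factors $A_j$.

We write $u^\#$ for $u$ or $\overline u$. Consider a product of $n\ge2$ translates of $u^\#$, in which the number of $u$'s equals that of $\overline u$'s or exceeds it by one. We have $\|u(\cdot+hz_i)-u\|_2\le h|z|\N$, $hM\le1$ and $||u|^{2j}-1|\le jM^{2j-2}|\rho|$. Hence
\begin{equation}\label{prod}
\Big\|\prod_{i=1}^nu^\#(\cdot+hz_i)-u_n\Big\|_2\le C^n(1+|z|)M^{n-2}\N,\qquad u_n=\begin{cases}1,&n\text{ even},\\ u,&n\text{ odd}.\end{cases}
\end{equation}

\medskip\noindent\emph{Proof of Eqs.~\eqref{p1} and \eqref{p2}.}
The kernels in question are symmetric or hermitian. It is thus enough to estimate the norm $\|\Lambda\|_x=\|\Lambda\|_2+\|\nabla_x\Lambda\|_2$. By Eq.~\eqref{mbound} and Minkowski's inequality,
\begin{equation}\label{basic}
\Big\|\int\fm(x-y,z)\,\Theta(hy,z)\dd z\Big\|_x\lesssim(Ch)^wh^{-3/2}\sup_z\frac{\|\Theta(\cdot,z)\|_2}{(1+|z|)^4}.
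\end{equation}
In the following list, ``negligible'' means $O(h^{3/2}M\N)$ in this norm.

If $w\ge3$ and the word contains a field, the product in Eq.~\eqref{word} has $L^2$-norm at most $C^wM^{w-1}\le C^wM^{w-2}\N$. The sum of these words is negligible. If $w\ge3$ and there is no field, Eq.~\eqref{prod} allows us to replace the product by $u(hy)$. The sum of the errors is again negligible.

If $w=2$, we may replace the product by $(A_ju)(hy)$, since the difference has $L^2$-norm $\lesssim h|z|\N$. The sum of the coefficients $\int\fm\dd z$ has the Fourier transform
\[
2hp_j\hat\Delta_0\,T\sum_\omega g_+g_-(g_++g_-).
\]
This vanishes, because the summand is odd in $\omega$.

The two words with $w=1$ together have
\[
\fm(r,z)=\frac T2\sum_\omega\big[g_+(r-z)(\Delta_0*g_-)(z)+(g_+*\Delta_0)(r-z)g_-(z)\big].
\]
The substitution $\omega\to-\omega$ shows that $\fm(r,z)=\fm(r,r-z)$. Hence $\int z\,\fm\dd z=\frac r2\tau_0(r)$, where $\tau_0=\int\fm\dd z$. By Taylor's formula these words equal $\tau_0(r)(u+\frac h2r\cdot\nabla u)(hy)$ up to a negligible error.

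The sum of $\int\fm\dd z$ over all words without fields is $\alpha_0$, by the gap equation. Eq.~\eqref{mbound} thus gives $\|(1+r^2)\alpha_0\|_{H^1}\lesssim h$ and $\|(1+r^2)(\alpha_0-\tau_0)\|_{H^1}\lesssim h^3$. Altogether, $\alpha[u]$ equals $\alpha_0(r)(u+\frac h2r\cdot\nabla u)(hy)$ up to a negligible error. By Taylor's formula the same holds for $\sigma[u]$. This proves Eq.~\eqref{p1}.

The difference $\gamma[u]-\gamma[1]$ is expanded in the same way, starting from the terms $T\sum_\omega(G_+\Delta G_-\overline\Delta)^mG_+$ with $m\ge1$. All words have $w\ge2$, and the product of the $2m$ factors $u^\#$ appears with $1$ subtracted. Eqs.~\eqref{prod} and \eqref{basic} give Eq.~\eqref{p2}.

\medskip\noindent\emph{Loops.}
We claim that
\begin{equation}\label{Gsum}
\G(u)=\sum_{m\ge1}\frac1{2m}\int_{\R^6}\Big(\overline{\Delta[u]}\,\alpha_m[u]-\overline{\Delta[1]}\,\alpha_m[1]\Big)-\int_{\R^6}V\big(|\sigma[u]|^2-\alpha_0^2\big),
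\end{equation}
with pointwise products of kernels. The integrals converge absolutely because $u-1$ has compact support. Differentiate the $m$-th integral in the direction $\phi$. By Fubini's theorem we may permute the factors cyclically. Then $m$ of the resulting terms equal $\langle\Delta[\phi],\alpha_m[u]\rangle$. The other $m$ equal its complex conjugate, since $G_\pm(\omega)^*=G_\pm(-\omega)$. The right-hand side of Eq.~\eqref{Gsum} therefore has the derivative $2\re\langle V\sigma[\phi],R[u]\rangle$. It vanishes at $u=1$, which proves the claim. We also see that Eq.~\eqref{p4} concerns the derivative of $\G$.

Inserting the words, we obtain
\[
\G(u)=h^{-3}\sum\int I(hz)\dd\fn(z),\qquad I(z)=\int_{\R^3}F(X,z)\Big(\prod_{i=1}^{2m}u^\#(X+z_i)-1\Big)\dd X .
\]
We call the terms of this sum \emph{loops}. Here $F$ is a possibly empty product of translated fields, and $m$ of the factors $u^\#$ equal $\overline u$. The weight $w$ of a loop is the sum of the weights of all its factors. The complex measure $\fn$ does not depend on $u,A,W$. It has the parity $(-1)^{n_A}=(-1)^w$, and
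\[
\int(1+|z|)^4\dd|\fn|\le(Ch)^w
\]
by Eq.~\eqref{mbound} and Schwarz's inequality in $r$. The last term in Eq.~\eqref{Gsum} is of the same form with $w=2$, and we count it among the loops. Let $I'$ be the derivative of $I$ in the direction $\phi$.

Let first $w\ge6$. If there are at least two fields, then $|I|\le C^wM^{w-2}$. If there is exactly one, Eq.~\eqref{prod} gives $|I(hz)|\le C^w(1+|z|)M^{w-3}\N$. In both cases $|I'|\le C^wM^{w-2}\|\phi\|_2$.

If there is no field, we integrate by parts so that the two derivatives in $\partial_s^2I(sz)$ act on different factors. This gives $|\partial_s^2I(sz)|\le C^w|z|^2M^{w-2}\|\nabla u\|_2^2$. The linear Taylor term of $I(hz)$ integrates to zero by parity. The constant term is
\[
I(0)=\int(|u|^{2m}-1)=m\int\rho+O(C^wM^{w-4}\N^2).
\]
Moreover, by Eq.~\eqref{prod}, $I'(hz)$ differs from the derivative of $m\int\rho$ by at most $C^w(1+|z|)M^{w-3}\N\|\phi\|_2$.

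We sum over $w\ge6$, using $M\le\N$ and $hM\le h^{1/2}$. Up to the errors allowed in Eqs.~\eqref{p3} and \eqref{p4}, the loops with fields can be dropped, and in those without fields $I$ can be replaced by $m\int\rho$.

For $w\le5$ we use the following bounds, in which $N_j=\|\nabla^ju\|_2$ and constants are omitted.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
factors&$w$&$|\partial_s^{6-w}I(sz)|/|z|^{6-w}$&$|\partial_s^{5-w}I'(sz)|/(|z|^{5-w}\|\phi\|_{H^1})$\\ \hline
$u^2$&2&$N_2^2$&$N_2$\\
$Au^2$&3&$N_2(M+N_1)$&$M+N_1+N_2$\\
$A^2u^2$&4&$(M+N_1)^2$&$M+N_1$\\
$Uu^2$&4&$MN_2+N_1^2$&$M+N_1$\\
$u^4$&4&$M^2N_1^2$&$M^2N_1$\\
$A^3u^2$, $AUu^2$&5&$M(M+N_1)$&$M$\\
$Au^4$&5&$M^3N_1$&$M^3$
\end{tabular}
\end{center}
To obtain them, shift $X$ so that one factor does not depend on $s$. This factor is $U$ if present, otherwise a factor $A_j$ if present, and $\phi$ in the case of $I'$ for $u^4$. Then integrate by parts, so that $A$ and $\phi$ carry at most one derivative and $u$ at most two. For $A^2u^2$ and $u^4$, arrange that no factor carries two. Finally, estimate two factors in $L^2$ and the others in $L^\infty$. The manipulations with $A$ are justified by mollification.

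The third column is $\lesssim M^2\N^2$ and the fourth is $\lesssim M^2\N$. Up to allowed errors we may thus replace $I(hz)$ by its Taylor polynomial of degree $5-w$, and $I'(hz)$ by that of degree $4-w$. The term of degree $j$ integrates to zero if $j+w$ is odd. In both cases only the terms with $j+w\in\{2,4\}$ survive.

Let $\fp_m$ be the sum of $\int\mathrm d\fn$ over the loops without fields of weight $2m$. We have shown that, up to allowed errors, $\G$ and its derivative agree with
\begin{equation}\label{mainterm}
\begin{split}
&h^{-3}\Big(\sum_{m\ge1}m\fp_m\Big)\int\rho+h^{-3}\fp_2\int\rho^2\\
&\qquad+h\int\Big[\overline{\nabla u}\cdot b_1\nabla u+A\cdot b_2\im(\overline u\nabla u)+(A\cdot b_3A+b_4W)\rho\Big]
\end{split}
\end{equation}
and its derivative, apart from multiples of $\int A_i\partial_j\rho$. The coefficients are independent of $u,A,W$, and $b_1,b_3$ are symmetric matrices. The terms $\int A_i\partial_j\rho$ change sign under $(u,\phi,A)\to(\overline u,\overline\phi,-A)$. This substitution leaves $\G$, the expression \eqref{mainterm} and the error bounds invariant. Averaging over it removes those terms.

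\medskip\noindent\emph{The coefficients.}
Since $g_+g_-=-(\omega^2+k^2)^{-1}$,
\[
\fp_m=\frac T{2m}\sum_\omega\int\Big(\frac{-\hat\Delta_0^2}{\omega^2+k^2}\Big)^m\ddp-\delta_{m1}\int V\alpha_0^2 .
\]
From $T\sum_\omega(\omega^2+s^2)^{-1}=\frac12\chi_T(s)$ and Eq.~\eqref{gap} we get the exact cancellation
\[
\sum_{m\ge1}m\fp_m=-\frac14\int\hat\Delta_0^2\,\chi_T(E)\ddp-\int V\alpha_0^2=0 .
\]
It removes $\int\rho$, which is not controlled by $\N$. Furthermore,
\[
\fp_2=\frac{\beta^2}{16}\int\hat\Delta_0^4\,\frac{g_1(\beta k)}k\ddp=h^4\big(B_3+O(h^2)\big).
\]
The $b_i$ are moments of the measures $\fn$ with $m=1$. To compute them, we evaluate the integrands of all loops with $m=1$, without the subtraction of $1$, for constant small $A,W$ and $u=e^{iP\cdot X}$. The result does not depend on $X$. By Eq.~\eqref{alpham} it equals
\begin{equation}\label{plane}
-\frac14\int\hat\Delta_P^2\;\Xi\big(k(p+\ell)+h^2W,\,k(p-\ell)+h^2W\big)\ddp-\int V\alpha_0^2\cos^2\Big(\frac{hP\cdot r}2\Big)\dd r .
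\end{equation}
Here $\ell=\frac h2(P+2A)$, $\Delta_P(r)=\Delta_0(r)\cos(hP\cdot r/2)$, and
\[
\Xi(s,s')=-2T\sum_\omega\frac1{(i\omega-s)(i\omega+s')}=\frac{\tanh(\beta s/2)+\tanh(\beta s'/2)}{s+s'}.
\]
The Taylor terms of \eqref{plane} that are quadratic in $(P,A)$ or linear in $W$ are given by the same moments as the $b_i$. They add up to
\[
h^4\big[P\cdot b_1P+A\cdot b_2P+A\cdot b_3A+b_4W\big].
\]
On the other hand, to this order the factor $\Xi$ in \eqref{plane} equals
\[
\chi_T(k)-\beta^2g_1(\beta k)(\ell^2+h^2W)-2\beta^3g_2(\beta k)(p\cdot\ell)^2 .
\]
The expansion of the two cosines contributes
\[
\frac{h^2}{16}\big\langle(P\cdot r)^2\Delta_0,\chi_T(k)\Delta_0+2\alpha_0\big\rangle ,
\]
which is $O(h^6)P^2$ by Eq.~\eqref{gap}. Since $\hat\Delta_0=-ht+O(h^3)$, we conclude that
\[
(b_1,b_2,b_3,b_4)=(B_1,4B_1,4B_1,B_2)+O(h^2).
\]
So \eqref{mainterm} is $h\E(u)$ with coefficients changed by $O(h^2)$. This changes the value by $O(h^3\N^2)$ and the derivative by $O(h^3M\N\|\phi\|_{H^1})$. Eqs.~\eqref{p3} and \eqref{p4} follow.
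\end{proof}

\subsection{Step 2: Change of the reference state and control of the quadratic terms}

We need the following form of the Gibbs variational principle for non-compact states.

\begin{lemma}\label{lem:ref}
Let $H$ be self-adjoint and let $Y$ be self-adjoint and Hilbert--Schmidt. If $0\le\Gamma\le1$ and $\Gamma-f(H)$ is Hilbert--Schmidt, then
\begin{equation}\label{ref}
T\,\cH(\Gamma,f(H))=T\,\cH(\Gamma,f(H+Y))+\int_0^1\Tr\big[Y(f(H+sY)-\Gamma)\big]\dd s .
\end{equation}
\end{lemma}

\begin{proof}
In finite dimensions, $T\,\cH(\Gamma,f(H))$ equals $\Tr H\Gamma+T\Tr\ln(1+e^{-H/T})$ plus a function of $\Gamma$. Eq.~\eqref{ref} then follows by differentiating along $H+sY$.

In general, choose finite-rank projections $P_n\uparrow1$. Put $Y_n=P_nYP_n$ and $\Gamma_n=P_n\Gamma P_n+\frac12(1-P_n)$, and define the finite-rank operator $H_n$ by
\[
f(H_n)=P_nf(H)P_n+\tfrac12(1-P_n).
\]
Eq.~\eqref{ref} holds for $(\Gamma_n,H_n,Y_n)$, and its left-hand side converges to $T\,\cH(\Gamma,f(H))$ by definition. The function $(f^{-1}(\cdot)-i)^{-1}$ extends continuously to $[0,1]$, so $H_n\to H$ in the strong resolvent sense. Since $Y_n\to Y$ in Hilbert--Schmidt norm, $f(H_n+sY_n)\to f(H+sY)$ strongly. By Eq.~\eqref{lip}, $f(H_n+sY_n)-\Gamma_n$ is bounded in Hilbert--Schmidt norm, uniformly in $n$ and $s$. It therefore converges weakly in that space, and the integrals converge. Lower semicontinuity of $\cH$ gives ``$\ge$'' in Eq.~\eqref{ref}. The same inequality for the pair $(H+Y,-Y)$ is the reverse one.
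\end{proof}

Let $u$ be as in Proposition~\ref{prop}. We apply the lemma with $H=H[1]$ and $Y=H[u]-H[1]$. It shows that $\Gamma[u]$ is admissible, and that $\cH(\Gamma,\Gamma[u])<\infty$ for every admissible $\Gamma$. With $u_s=1+s(u-1)$ we have
\begin{gather*}
\tfrac12\Tr\big[Y(\Gamma[u_s]-\Gamma)\big]=2\re\big\langle V\sigma[u-1],\alpha[u_s]-\alpha\big\rangle,\\
\alpha[u_s]-\alpha=R[u_s]+s\,\sigma[u-1]-(\alpha-\alpha_0).
\end{gather*}
The last two terms of Eq.~\eqref{F} equal $\int V|\alpha-\alpha_0|^2-\int V|R[1]|^2$. Completing the square, we find
\begin{equation}\label{identity}
\F(\Gamma)=\G(u)+\frac T2\cH(\Gamma,\Gamma[u])+\int V|\alpha-\sigma[u]|^2-\int V|R[1]|^2 .
\end{equation}

The next lemma controls the second and third terms. The series for $K_T$, and the use of the symmetry of $\alpha$ to bound its center-of-mass momentum, are taken from \cite[Section~6]{FHSS}.

\begin{lemma}\label{lem:coer}
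Let $h$ be small enough and let $u\in1+H^2(\R^3)$ satisfy $M^2+\|\nabla u\|_\infty<h^{-1}$. For admissible $\Gamma$ put
\[
q=\gamma-\gamma[u],\qquad \Lambda=\alpha-\alpha[u],\qquad \phi=\cP\Lambda,\qquad \zeta=\Lambda-\sigma[\phi].
\]
Then, with $c,C>0$ independent of $u$, $\Gamma$ and $h$,
\[
\frac T2\cH(\Gamma,\Gamma[u])+\int V|\Lambda|^2\ge c\big(\|q\|_{H^1}^2+\|\zeta\|_{H^1}^2+h\|\nabla\phi\|_2^2\big)-Ch\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
The operator $K_T(H[u])$ has form domain $H^1$ and commutes with $\mathcal J$. The two columns of $\Gamma-\Gamma[u]$ therefore contribute equally to the right-hand side of Eq.~\eqref{ent}. With $v_y=(\Lambda(\cdot,y),-\overline q(\cdot,y))$, the expression to be estimated is at least
\begin{equation}\label{columns}
\int\big\langle v_y,\big(K_T(H[u])+V(\cdot-y)\oplus0\big)v_y\big\rangle\dd y .
\end{equation}

Let $\mathcal V=H[u]^2-k^2$, as a form on $H^2(\R^3;\mathbb C^2)$. We claim that its norm is $O(h)$. We have $\|(\fh-k)v\|_2\lesssim h\|v\|_{H^1}$, and $\Delta=\Delta[u]$ has operator norm $\lesssim hM\le h^{1/2}$. This takes care of the diagonal entries. The off-diagonal entry $\fh\Delta-\Delta\overline\fh$ equals $p\cdot[p,\Delta]+[p,\Delta]\cdot p$ up to $O(h^{3/2})$, and $[p,\Delta]$ has operator norm $\lesssim h^2\|\nabla u\|_\infty\le h$. This proves the claim.

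For $v=(v_1,0)$ with $v_1$ \emph{real} there is a better lower bound:
\begin{equation}\label{real}
\langle v,\mathcal Vv\rangle\ge\|\re\fh v_1\|_2^2-\|kv_1\|_2^2\ge-Ch^2\|v_1\|_{H^2}^2 .
\end{equation}
Here we used $\re\fh v_1=kv_1+h^2(W+|A|^2)(hx)v_1$.

With $\nu_n=2\pi Tn$ one has
\begin{equation}\label{series}
K_T(s)=2T+4T\sum_{n\ge1}\frac{s^2}{s^2+\nu_n^2}.
\end{equation}
Let $S_n=(k^2+\nu_n^2)^{-1}$. Applying the resolvent identity twice, we get
\[
K_T(H[u])=K_T(k)+Z-4T\sum_{n\ge1}\nu_n^2S_n\mathcal V(H[u]^2+\nu_n^2)^{-1}\mathcal VS_n,\qquad Z=4T\sum_{n\ge1}\nu_n^2S_n\mathcal VS_n .
\]
The resolvents $(H[u]^2+\nu_n^2)^{-1}$ are uniformly bounded from $H^{-2}$ to $H^2$, and $\sum_n\nu_n^2\|S_nv\|_{H^2}^2\lesssim\|v\|_{H^1}^2$. As forms on $H^1$, the operator $Z$ is therefore $O(h)$, and $K_T(H[u])-K_T(E)-Z$ is $O(h^2)$. Eq.~\eqref{real} shows that $\langle v,Zv\rangle\ge-Ch^2$ for $v=(a(\cdot-y),0)$.

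We now write
\[
\Lambda(x,y)=a(x-y)\Phi(y)+\Lambda^\perp(x,y),\qquad \Phi(y)=\lambda\phi(hy),
\]
so that $\Lambda^\perp(\cdot,y)$ is orthogonal to $a(\cdot-y)$. Correspondingly, $v_y=\Phi(y)(a(\cdot-y),0)+v_y^\perp$. By Lemma~\ref{lem:a0}, the integrand in \eqref{columns} is at least
\[
c\|v_y^\perp\|_{H^1}^2-Ch|\Phi(y)|\,\|v_y^\perp\|_{H^1}-Ch^2|\Phi(y)|^2 .
\]
Hence \eqref{columns} is at least $c(\|q\|_x^2+\|\Lambda^\perp\|_x^2)-Ch^2\|\Phi\|_2^2$.

It remains to bound the derivative $\partial=\nabla_x+\nabla_y$. Since $\Lambda$ is symmetric,
\[
a(x-y)(\Phi(x)-\Phi(y))=\Lambda^\perp(x,y)-\Lambda^\perp(y,x).
\]
Because $a\to\alpha_*$ in $L^2$, we have $\int a(r)^2|e^{iP\cdot r}-1|^2\dd r\ge c\min(P^2,1)$. Let the subscripts $<$ and $>$ denote the parts with total momentum $|P|\le1$ and $|P|>1$. By Plancherel's theorem,
\[
\|\nabla\Phi_<\|_2+\|\Phi_>\|_2\lesssim\|\Lambda^\perp\|_2 .
\]
Thus $\|\partial\Lambda_<\|_2\lesssim\|\Lambda^\perp\|_2$. The kernel $\Lambda_>$ is symmetric, so
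\[
\|\partial\Lambda_>\|_2\le2\|\nabla_x\Lambda_>\|_2\lesssim\|\Phi_>\|_2+\|\Lambda^\perp\|_x\lesssim\|\Lambda^\perp\|_x .
\]
By orthogonality, $\|\partial\Lambda\|_2^2=\|\nabla\Phi\|_2^2+\|\partial\Lambda^\perp\|_2^2$. We obtain $\|\nabla\Phi\|_2+\|\Lambda^\perp\|_{H^1}\lesssim\|\Lambda^\perp\|_x$. Finally, $\zeta$ is the symmetrization of $\Lambda^\perp$, the kernel $q$ is hermitian, and
\[
\|\Phi\|_2^2=\lambda^2h^{-3}\|\phi\|_2^2,\qquad \|\nabla\Phi\|_2^2=\lambda^2h^{-1}\|\nabla\phi\|_2^2 .
\]
This proves the lemma.
\end{proof}

We keep the notation of Lemma~\ref{lem:coer} and abbreviate
\[
\varepsilon=h^2M^4\N^2,\qquad \mathcal X=\|\phi\|_{H^1}^2+h^{-1}\big(\|\zeta\|_{H^1}^2+\|q\|_{H^1}^2\big).
\]
Since $V\in L^{3/2}$, it is a bounded form on $H^1(\R^6)$. We insert $\alpha-\sigma[u]=\Lambda+R[u]$ into Eq.~\eqref{identity}. The terms quadratic in $R[u]$ or $R[1]$ are $O(h\varepsilon)$ by Eq.~\eqref{p1}. By Eqs.~\eqref{p1} and \eqref{p4}, the mixed term is
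\[
2\re\big\langle V(\sigma[\phi]+\zeta),R[u]\big\rangle=h\E'(u)\phi+O\big(h\sqrt{\varepsilon\mathcal X}\big).
\]
Together with Eq.~\eqref{p3} and Lemma~\ref{lem:coer}, this gives
\begin{equation}\label{tangent}
h^{-1}\F(\Gamma)\ge\E(u)+\E'(u)\phi+c\mathcal X-C_0\|\phi\|_2^2-C\varepsilon ,
\end{equation}
with constants independent of $u$, $\Gamma$ and $h$.

We also need to relate $\phi$ and $\zeta$ to $\psi$ and $\xi$. By the definitions,
\[
\psi=u+\phi+e,\qquad \xi=\zeta+R[u]-\sigma[e],\qquad e=\cP R[u]+\cP\sigma[u-1]-(u-1).
\]
Scaling and Schwarz's inequality show that
\[
\|\cP R\|_2+h\|\nabla\cP R\|_2\lesssim h^{1/2}\|R\|_{H^1},\qquad \|\sigma[e]\|_{H^1}\lesssim h^{-1/2}\big(\|e\|_2+h\|\nabla e\|_2\big).
\]
The map $\cP\sigma-1$ is the Fourier multiplier $\frac12\int a(r)^2(\cos(hP\cdot r)-1)\dd r$, whose modulus is $\lesssim\min(h^2P^2,1)$. With Eq.~\eqref{p1} we conclude that
\begin{equation}\label{e}
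\|e\|_{H^1}\lesssim hM\N\le\sqrt\varepsilon,\qquad \|\xi-\zeta\|_{H^1}\lesssim h^{3/2}M\N\le\sqrt{h\varepsilon}.
\end{equation}

\subsection{Step 3: Choice of the reference state and conclusion}

We fix a constant $L\ge C_0+2B_3+|B_2|\|W\|_\infty$, with $C_0$ from Eq.~\eqref{tangent}. From now on constants may depend on $L$.

\begin{lemma}\label{lem:prox}
Let $\tilde\psi\in1+H^1(\R^3)$ be bounded. The functional $\E(u)+L\|u-\tilde\psi\|_2^2$ has a minimizer $u\in1+H^2(\R^3)$. With $d=\tilde\psi-u$ and $S^2=1+\|\nabla u\|_2^2+\|\rho\|_2^2+\|d\|_2^2$, it satisfies
\begin{gather}
\E'(u)\phi=2L\re\langle d,\phi\rangle\quad\text{for all }\phi\in H^1(\R^3),\label{EL}\\
M\lesssim(1+\|\tilde\psi\|_\infty)^{1/3},\qquad \|\nabla u\|_\infty\lesssim(1+\|\tilde\psi\|_\infty)^{2/3},\label{sup}\\
M\lesssim S^2,\qquad \N^2\lesssim MS^2.\label{S}
\end{gather}
\end{lemma}

\begin{proof}
The functional is continuous on $1+H^1$, convex by the choice of $L$, and coercive by Eq.~\eqref{GLcoer}. Hence it has a minimizer. The minimizer satisfies Eq.~\eqref{EL}, that is,
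\[
\pi_A\cdot B_1\pi_Au+(B_2W+2B_3\rho+L)u=L\tilde\psi .
\]
In particular,
\begin{equation}\label{pointwise}
|\nabla\cdot B_1\nabla u|\lesssim|\nabla u|+\big(|A|+|\nabla A|+|W|+|\rho|\big)|u|+|d| .
\end{equation}
The right-hand side is in $L^2$, since $u-1\in L^2\cap L^6$. Thus $u\in1+H^2$ and $\|\nabla^2u\|_2\lesssim MS$. Agmon's inequality $\|u-1\|_\infty^2\lesssim\|\nabla u\|_2\|\nabla^2u\|_2$ gives $M\lesssim S^2$. Since $\N\lesssim M+S$, Eq.~\eqref{S} follows.

Let $m^3=8+L\|\tilde\psi\|_\infty/(2B_3)$ and $\theta=(1-m/|u|)_+$. We test the equation with $\theta u$ and take the real part. The kinetic term is
\[
\int\big(\theta\,\overline{\pi_Au}\cdot B_1\pi_Au+|u|\,\nabla\theta\cdot B_1\nabla|u|\big)\ge0 .
\]
Therefore $\int\theta|u|\,(2B_3|u|^3-L|\tilde\psi|)\le0$, which forces $|u|\le m$.

The right-hand side of Eq.~\eqref{pointwise} is now in $L^6$, so $u-1\in W^{2,6}$ and $\nabla u$ is bounded. The interpolation inequality $\|\nabla u\|_\infty^2\lesssim\|u\|_\infty\|\nabla\cdot B_1\nabla u\|_\infty$ and Eq.~\eqref{pointwise} give
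\[
\|\nabla u\|_\infty^2\lesssim M\big(\|\nabla u\|_\infty+M^3+\|\tilde\psi\|_\infty\big).
\]
This implies the second bound in Eq.~\eqref{sup}.
\end{proof}

\noindent\emph{The upper bound.}
Choose $\tilde\psi\in1+C_c^\infty$ with $\E(\tilde\psi)\le\EGL+h^2$, and let $u$ be given by Lemma~\ref{lem:prox}. Then $\E(u)+L\|d\|_2^2\le\EGL+h^2$. By Eqs.~\eqref{GLcoer} and \eqref{S}, the quantities $S$, $M$ and $\N$ are bounded independently of $h$. Eq.~\eqref{identity} and Proposition~\ref{prop} yield
\[
\F(\Gamma[u])=\G(u)+\int V\big(|R[u]|^2-|R[1]|^2\big)\le h\EGL+Ch^3 .
\]

\noindent\emph{The lower bound.}
Let $\Gamma$ be admissible with $\F(\Gamma)\le\kappa h$. We first smooth its order parameter on the microscopic scale. Fix $\eta\in C_c^\infty(\R^3)$ with $\int\eta=1$ and set
\[
\tilde\psi(hy_0)=\int\eta(y-y_0)\psi(hy)\dd y=1+\lambda^{-1}\Tr\big[\eta(\cdot-y_0)\,\hat a(p)\,(\alpha-\alpha_0)\big].
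\]
The operator $\eta\,\hat a(p)$ is the product of
\[
\eta\,(1+p^2)^{-1}(1+x^2)\qquad\text{and}\qquad(1+x^2)^{-1}(1+p^2)\hat a(p).
\]
Both factors are bounded in Hilbert--Schmidt norm, uniformly in $h$, because $\|a\|_{H^2}\lesssim1$. Since $\alpha$ and $\alpha_0$ have operator norm at most one, we get
\begin{equation}\label{smooth}
\|\tilde\psi\|_\infty\lesssim h^{-1},\qquad \|\tilde\psi-\psi\|_2\lesssim h\|\nabla\psi\|_2 .
\end{equation}

Let $u$ be given by Lemma~\ref{lem:prox} for this $\tilde\psi$. By Eq.~\eqref{sup}, $M\lesssim h^{-1/3}$ and $\|\nabla u\|_\infty\lesssim h^{-2/3}$. So Step~2 applies for small $h$. By Eq.~\eqref{S},
\begin{equation}\label{eps}
\varepsilon\lesssim h^2M^5S^2\lesssim\min\big(h^{1/3}S^2,\,h^2S^{12}\big).
\end{equation}
Eq.~\eqref{EL} can be written as
\[
\E'(u)\phi=L\big(\|d\|_2^2+\|\phi\|_2^2-\|d-\phi\|_2^2\big).
\]
Here $d-\phi=\tilde\psi-\psi+e$, so Eqs.~\eqref{e} and \eqref{smooth} give $\|d-\phi\|_2^2\lesssim\varepsilon+h^2\mathcal X$. We insert this into Eq.~\eqref{tangent}. Since $L\ge C_0$, the term $-C_0\|\phi\|_2^2$ is compensated, and
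\begin{equation}\label{final}
h^{-1}\F(\Gamma)\ge\E(u)+L\|d\|_2^2+c\mathcal X-C\varepsilon .
\end{equation}
By Eq.~\eqref{GLcoer} and the first bound in Eq.~\eqref{eps}, the right-hand side is at least $c(S^2+\mathcal X)-C$ for small $h$. Hence $S$, $\mathcal X$, $M$ and $\N$ are bounded by constants depending on $\kappa$. The second bound in Eq.~\eqref{eps} now gives $\varepsilon\le Ch^2$, and Eq.~\eqref{final} becomes
\begin{equation}\label{final2}
h^{-1}\F(\Gamma)-\EGL+Ch^2\ge\big(\E(u)-\EGL\big)+L\|d\|_2^2+c\mathcal X .
\end{equation}
All three terms on the right are non-negative. States with $\F(\Gamma)>0$ do not matter for the lower bound, because $\EGL\le0$. This proves Eq.~\eqref{main1}.

By Eq.~\eqref{e}, both $\|\psi-u\|_{H^1}^2$ and $h^{-1}\|\xi\|_{H^1}^2$ are at most $C(\mathcal X+h^2)$. We expand $\E$ around $u$, using Eq.~\eqref{EL}, the boundedness of $M$ and $\mathcal X$, and $H^1\subset L^4$. This gives
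\[
\E(\psi)\le\E(u)+2L\|d\|_2\|\psi-u\|_2+C\|\psi-u\|_{H^1}^2\le\E(u)+C\big(\|d\|_2^2+\mathcal X+h^2\big).
\]
Eq.~\eqref{main2} therefore follows from Eq.~\eqref{final2}. The bound on $\gamma-\gamma_0^w=q+\gamma[u]-\gamma[1]$ follows from $\mathcal X\le C$ and Eq.~\eqref{p2}.

Finally, Eq.~\eqref{final2} gives $h\E(u)\le\F(\Gamma)+Ch^3$ and, for small $h$, $L\|d\|_2^2\le\kappa-\EGL+1$. Also $\|\tilde\psi-\psi\|_2\le Ch$ by Eq.~\eqref{smooth}. Choosing $L\ge4(\kappa-\EGL+1)/\delta^2$ yields Eq.~\eqref{main3}. The proof of Theorem~\ref{thm1} is complete. \qed

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{thm2}}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $A=0$ we have $\E(|\psi|)\le\E(\psi)$, and $||\psi|-1|\le||\psi|^2-1|$ pointwise. By Eq.~\eqref{GLcoer} there is thus a non-negative minimizing sequence $\psi_n$ that is bounded in $1+H^1$. Along a subsequence, $\nabla\psi_n$ and $\psi_n^2-1$ converge weakly in $L^2$, and the limit $\psi_*\ge0$ is a minimizer. It solves
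\[
-\nabla\cdot B_1\nabla\psi_*+\big(B_2W+2B_3(\psi_*^2-1)\big)\psi_*=0 .
\]
Hence $\psi_*\in1+H^2$, so it is continuous and tends to $1$ at infinity. By Harnack's inequality, $\inf\psi_*>0$.

We use the factorization $\psi=\psi_*\vartheta$ of \cite{LM}, where $\vartheta\in1+H^1$. Testing the equation with $\psi_*(|\vartheta|^2-1)$ gives, first for $\vartheta\in1+C_c^\infty$ and then by density,
\[
\E(\psi)-\EGL=\int\Big[\psi_*^2\,\overline{\nabla\vartheta}\cdot B_1\nabla\vartheta+B_3(|\psi|^2-\psi_*^2)^2\Big].
\]
By Sobolev's inequality,
\[
\|\nabla(\psi-\psi_*)\|_2\le\|\psi_*\|_\infty\|\nabla\vartheta\|_2+\|\nabla\psi_*\|_3\|\vartheta-1\|_6\lesssim\|\nabla\vartheta\|_2 .
\]
This proves uniqueness. The estimate follows from Eqs.~\eqref{main1} and \eqref{main2} with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first choose $\mu$ and $V$ such that $B_2=0$. Let $v=e^{-x^2}$, and let $\mathfrak e(\mu)$ be the largest eigenvalue of the compact operator $v^{1/2}\chi_1(p^2-\mu)v^{1/2}$. In momentum space this operator has a strictly positive kernel. So $\mathfrak e(\mu)$ is simple, has an even eigenfunction, and is differentiable in $\mu$. Schur's test, applied to $\chi_1^{1/2}v\chi_1^{1/2}$, gives
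\[
\mathfrak e(\mu)\le\sup_{p'}\int\hat v(p'-p)\,\chi_1(p^2-\mu)\ddp .
\]
The right-hand side tends to zero as $|\mu|\to\infty$. Indeed, $\chi_1(s)\le\min(\frac12,|s|^{-1})$, and for fixed $s_0$ the shell $\{|p^2-\mu|\le s_0\}$ becomes empty or arbitrarily thin.

Let $\mu$ maximize $\mathfrak e$ and put $V=-v/\mathfrak e(\mu)$. By the Birman--Schwinger principle, Assumptions~\ref{as2} hold with $T_c=1$. By first-order perturbation theory, $\mathfrak e'(\mu)$ is a non-zero multiple of $\int t^2g_1(\beta_ck)\dd p$. Hence $B_2=0$. For $A=0$ this implies $\E\ge0$ and $\EGL=0$.

Next, $R[1]$ is the sum of all words that contain $W$. We apply Eq.~\eqref{basic}. The words with $w\ge5$ contribute $O(h^{7/2})$. In those with $w=3$ we may replace $W(hy+hz)$ by $W(hy)$ at the cost $O(h^{5/2})$. Their coefficients $\int\fm\dd z$ add up to the function with Fourier transform
\[
h^2\hat\Delta_0\,T\sum_\omega(g_+^2g_--g_+g_-^2)=-\tfrac12h^2\chi_T'(k)\hat\Delta_0 .
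\]
Therefore, in $L^2(\R^6)$,
\begin{equation}\label{R1}
R[1](x,y)=h^3\tau(x-y)W(hy)+O(h^{5/2}),\qquad \hat\tau=\tfrac12\chi_{T_c}'(k)\,t\not\equiv0 .
\end{equation}

Let $b=2VR[1]$, so that $\|b\|_2\lesssim h^{3/2}$, and let $Y=\big(\begin{smallmatrix}0&b\\ \overline b&0\end{smallmatrix}\big)$. With $H=H[1]$ we take $\Gamma=f(H+Y)$ as a trial state. It is admissible by Lemma~\ref{lem:ref}. The second term in Eq.~\eqref{F} is non-positive, and the third equals $\frac12\Tr[Y(\Gamma-f(H))]$. Lemma~\ref{lem:ref} and Eq.~\eqref{mats} thus give
\begin{align*}
\F(\Gamma)&\le\frac12\int_0^1\Tr\big[Y(f(H+sY)-f(H))\big]\dd s\\
&=\frac T2\int_0^1s\sum_\omega\Tr\big[Y(i\omega-H-sY)^{-1}Y(i\omega-H)^{-1}\big]\dd s .
\end{align*}
Both resolvents differ from $\operatorname{diag}(g_+,g_-)$ by $O(h\omega^{-2})$ in operator norm. Hence
\[
\F(\Gamma)\le-\tfrac14\big\langle b,\Xi\big(k(p_x),k(p_y)\big)b\big\rangle+Ch^4 .
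\]
By Eq.~\eqref{R1} and dominated convergence in Fourier space, $h^{-3}$ times the right-hand side converges to $-\|W\|_2^2\langle V\tau,\chi_{T_c}(k)V\tau\rangle$. This number is negative because $V$ has no zeros.
\end{proof}

\appendix
\section{Properties of $\alpha_0$}

Related expansions can be found in \cite{FL}. We give a short proof of the statements we need.

\begin{lemma}\label{lem:a0}
Let $\alpha_0\in H^1(\R^3)$ be a non-zero even solution of Eq.~\eqref{gap}, and write $\alpha_0=\lambda a$ with $\lambda=\|\alpha_0\|_2$. For $h$ small enough and a suitable choice of the phase, $a$ is real and
\begin{gather*}
\lambda=\lambda_*h+O(h^3),\qquad \|a-\alpha_*\|_{H^2}\lesssim h^2,\qquad 0\le K_T(E)-K_T(k)\lesssim h^2,\\
\|(1+|x|)^4\Delta_0\|_{L^1\cap L^2}\lesssim h,\qquad \|\hat\Delta_0+ht\|_{L^2\cap L^\infty}\lesssim h^3 .
\end{gather*}
Moreover, $(K_T(E)+V)a=0$, and $\langle v,(K_T(E)+V)v\rangle\ge c\|v\|_{H^1}^2$ for all $v\in H^1(\R^3)$ orthogonal to $a$.
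\end{lemma}

\begin{proof}
Eq.~\eqref{gap} is equivalent to $(K_T(E)+V)a=0$. Since $V\in L^2$ and $K_T(E)\ge c(1+p^2)$, we have $a\in H^2$ and
\[
\|a\|_{H^2}\lesssim\|Va\|_2\lesssim\|a\|_\infty\lesssim\|a\|_{H^2}^{3/4}.
\]
Thus $\|a\|_{H^2}\lesssim1$. From $0\le\partial_TK_T\le2$ we get
\[
\langle a,(K_{T_c}(k)+V)a\rangle+\langle a,(K_T(E)-K_T(k))a\rangle=\langle a,(K_{T_c}(k)-K_T(k))a\rangle\lesssim h^2 .
\]
Both terms on the left are non-negative. The eigenvalue $0$ of $K_{T_c}(k)+V$ is simple and isolated. So the first term shows that, up to a phase, $a\to\alpha_*$ in $L^2$. Consequently $\widehat{Va}\to\widehat{V\alpha_*}=-K_{T_c}(k)\hat\alpha_*$ uniformly.

By Eq.~\eqref{series}, $K_T(s)$ has a positive, bounded, continuous derivative with respect to $s^2$. We restrict the second term to a closed ball on which $\widehat{V\alpha_*}$ has no zeros and use $\hat\Delta_0=2\lambda\widehat{Va}$. This gives $\min(1,\lambda^2)\lesssim h^2$, that is, $\lambda\lesssim h$. It follows that $0\le K_T(E)-K_T(k)\lesssim h^2$.

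Hence $K_T(E)+V$ is a perturbation of $K_{T_c}(k)+V$ by an operator of norm $O(h^2)$. It is real, because $E$ is even. By perturbation theory, $0$ is its lowest eigenvalue, is simple, and is separated from the rest of the spectrum uniformly in $h$. We may choose $a$ real with $\|a-\alpha_*\|_2\lesssim h^2$. The eigenvalue equations upgrade this to the $H^2$-norm. The lower bound on the orthogonal complement of $a$ follows from the spectral gap and $K_T(E)+V\ge c(1+p^2)-C$.

To determine $\lambda$, we insert the two eigenvalue equations into $\langle V\alpha_*,a\rangle=\langle\alpha_*,Va\rangle$ and find
\[
\int\widehat{V\alpha_*}\;\widehat{Va}\;\big(\chi_T(E)-\chi_{T_c}(k)\big)\dd p=0 .
\]
Uniformly in $p$,
\[
\chi_T(E)-\chi_{T_c}(k)=\frac{\beta_cDh^2}{2\cosh^2(\beta_ck/2)}-\frac{\lambda^2}{\lambda_*^2}\,\frac{\beta_c^2g_1(\beta_ck)}{2k}\,t^2+O(h^4).
\]
Comparison with Eq.~\eqref{norm} gives $\lambda^2=\lambda_*^2h^2+O(h^4)$. The bounds on $\Delta_0=2\lambda Va$ now follow from $(1+|x|)^4V\in L^2$ and $H^2\subset L^2\cap L^\infty$.
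\end{proof}

\end{document}
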